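\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\ten}{\otimes}
\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\demof}[1]{\noindent {\bf Proof of Theorem \ref{#1}. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title[Noncommutative $L_p$ embedding theory for quotients]
{Noncommutative $L_p$ embedding theory \\ for quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<q<2$ and consider a family of mixed norms $\ell_q(\ell_2)$,
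indexed by sets of coordinates. We prove that all their weighted
sums embed uniformly into von Neumann algebra preduals if and only
if no three of these sets are pairwise incomparable. The obstruction
is a new sharp inequality for cubic arrays in noncommutative $L_p$.
It yields a quotient of $\ell_q$ with an unconditional basis which
embeds into no noncommutative $L_1$ space. It also yields a
homogeneous Hilbertian subquotient of $L_q(S_q)$ with no complete
embedding into a noncommutative $L_q$ space.
\end{abstract}

\maketitle

\section*{Introduction}

Many subspaces of $L_1$ are first found as quotients. One writes the
space as a sum of a few simple normed spaces, and then looks for a
probabilistic inequality whose terms are the summands. Rosenthal's
inequality \cite{Ro1} and the noncommutative Khintchine inequality of
Lust-Piquard and Pisier \cite{LPP} are the basic examples. The
embedding theory of operator spaces is built on this method. By work
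of Junge, Pisier and Xu \cite{J2,P4,X}, every subspace of a quotient
of $R_q \oplus C_q$ embeds completely isomorphically into a
noncommutative $L_q$ space for $1 \le q < 2$. Junge and Parcet
\cite{JP1} embedded the Schatten class $S_q$ completely into a
predual by placing it inside a sum of four spaces.

It is natural to ask how far the method goes. Does every subquotient
of $L_q$ embed into a noncommutative $L_1$ space when $1<q<2$? If
not, which sums do? In this paper we answer the first question in
the negative, and we settle the second for sums of mixed norms with
arbitrary weights.

\vskip5pt

Given a partition $\Pa$ of a finite set $\Omega$ and $x \in
\C^\Omega$, we set
\[
\|x\|_{\Pa,r} = \Big( \sum_{Q \in \Pa} \Big( \sum_{\omega \in Q}
|x_\omega|^2 \Big)^{\frac r2} \Big)^{\frac1r}.
\]
When $\Omega = \{1,\ldots,n\}^d$ and $A \subset \{1,\ldots,d\}$, we
write $\|x\|_{A,r}$ for the norm of the partition obtained by fixing
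the coordinates in $A$. Thus we take the $\ell_2$ norm in the
variables outside $A$, and then the $\ell_r$ norm in the variables of
$A$. A nonempty family $\F$ of subsets of $\{1,\ldots,d\}$ and
positive weights $t=(t_A)_{A \in \F}$ define a space $\K_q^n(\F,t)$
with norm
\[
\|x\| = \inf \Big\{ \sum_{A \in \F} t_A \|x^A\|_{A,q} \ \big| \
x = \sum_{A \in \F} x^A \Big\}.
\]
For $1<q<2$ and fixed $d$, these spaces are uniformly isomorphic to
quotients of $\ell_q$. Here and below, \emph{uniformly} means with
constants independent of $n$ and $t$. The \emph{width} of $\F$ is the
largest number of its members which are pairwise incomparable under
inclusion. Our main result is the following.

\begin{theo} \label{ThA}
If $1<q<2$, the following are equivalent.
\begin{itemize}
\item[\textbf{i)}] The width of $\F$ is at most $2$.
\item[\textbf{ii)}] The spaces $\K_q^n(\F,t)$ are uniformly
isomorphic to uniformly complemented subspaces of $S_q$.
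\item[\textbf{iii)}] The spaces $\K_q^n(\F,t)$ embed uniformly into
von Neumann algebra preduals.
\end{itemize}
The same holds with width $1$ in $\mathrm{i)}$, with $\ell_q$ in
$\mathrm{ii)}$ and with commutative von Neumann algebras in
$\mathrm{iii)}$.
\end{theo}

So noncommutativity raises the admissible width from one to two.
Matrices already achieve this, and neither type III algebras nor
algebras without the QWEP go further. This rests on an inequality
valid in every noncommutative $L_p$ space. A \emph{slice} of $\Z_n^m$
is a set obtained by fixing one coordinate. A \emph{diagonal} is a
coset of the subgroup generated by $(1,\ldots,1)$. Given $z_\omega
\in L_p(\M)$ and independent random signs $\varepsilon_\omega$, we
write
\[
\Rad_p(z,Q) = \Big( \E \Big\| \sum_{\omega \in Q} \varepsilon_\omega
z_\omega \Big\|_p^p \Big)^{\frac1p}.
\]

\begin{theo} \label{ThB}
Let $1 \le p < 2$, let $\M$ be a von Neumann algebra and let $m=3$.
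Assume that $(z_\omega)_{\omega \in \Z_n^m} \subset L_p(\M)$
satisfies $\Rad_p(z,Q) \le |Q|^{1/2}$ for every slice $Q$. Then
\[
\frac{1}{n^{m-1}} \sum_{\Delta \ \mathrm{diagonal}} \Rad_p(z,\Delta)
\, \le \, c_p \, n^{\frac{1}{2p} + \frac14}.
\]
If $\M$ is commutative, the same holds for $m=2$.
\end{theo}

Rademacher type only gives $n^{1/p}$ here. The exponent in Theorem
\ref{ThB} is optimal for $1<p<2$, as the proof of our next result
shows. Let $\K_{q,m}^n$ denote the sum of the $m$ norms $\|\cdot
\|_{\{a\},q}$ on $\C^{\Z_n^m}$, with all weights equal to $1$.

\begin{theo} \label{ThC}
Let $1<q<2$.
\begin{itemize}
\item[\textbf{i)}] The least distortion of an embedding of
$\K_{q,3}^n$ into a noncommutative $L_q$ space is $n^{\frac{1}{2q} -
\frac14}$, up to constants depending only on $q$.
\item[\textbf{ii)}] The $\ell_q$ direct sum of the spaces
$\K_{q,3}^n$ is isomorphic to a quotient of $\ell_q$, has an
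unconditional basis, and embeds into no von Neumann algebra predual.
\item[\textbf{iii)}] Its dual is isomorphic to a subspace of
$\ell_{q'}$ and is not isomorphic to a Banach space quotient of any
$\mathrm{C}^*$-algebra.
\end{itemize}
\end{theo}

These obstructions are Banach space obstructions, so they apply to
every operator space structure on the spaces involved. One might
still hope to pass from subquotients to subspaces in the Hilbertian
case, as in \cite{J2,P4,X}. This fails too.

\begin{theo} \label{ThD}
If $1<q<2$, there is a homogeneous Hilbertian operator space which is
a subquotient of $L_q([0,1];S_q)$ and does not embed completely
isomorphically into $L_q(\M)$ for any von Neumann algebra $\M$.
\end{theo}

Let us compare with earlier work. The duals of our spaces are given
by partitions and weights in the sense of Alspach and Tong \cite{AT}.
The embedding of a single chain is an iteration of Rosenthal's
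construction \cite{Ro1}. The space $\K_{q,2}^n$ embeds into $S_q$ by
the Khintchine inequality \cite{LPP} for the matrices
$\varepsilon_{ij}e_{ij}$, and it is known not to embed uniformly into
commutative $L_q$, see \cite[Corollary 1.4]{HRS}. To our knowledge
the obstruction for three terms is new. Its proof borrows a smoothing
device of Datta and Renner \cite{DR} from quantum information theory.
The separation of scales in Theorem \ref{ThD} is a Gaussian analogue
of the symmetrization method of Maurey and Schechtman \cite{MS}.

Our results are narrower in scope than the problem behind them. We
do not characterize all the subquotients of $L_q$ that embed into a
predual. Theorem \ref{ThA} concerns all weights simultaneously, and
does not decide each particular sequence of weights. Theorem
\ref{ThD} does not exclude a complete embedding into $L_1$.

\vskip5pt

Section \ref{S1} contains the proof of Theorem \ref{ThB}. In Section
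\ref{S2} we construct the embeddings. Theorems \ref{ThA}, \ref{ThC}
and \ref{ThD} are deduced in Section \ref{S3}.

\subsection*{Background and notation}

We use Haagerup's $L_p$ spaces, see \cite{HJX,PX}, and Pisier's
vector-valued Schatten classes \cite{P2}. A \emph{density} is a
positive $\sigma \in L_1(\M)$ with $\tr \sigma \le 1$. The symbols
$\lesssim$ and $\sim$ hide constants which depend only on the
exponents and on $d$. We need the following known facts.

\begin{itemize}
\item[\textbf{F1.}] \emph{Khintchine inequalities} \cite{LPP,HJX}. If
$1 \le p \le 2$, there is a decomposition $z_\omega = c_\omega +
r_\omega$ with
\[
\Big\| \big( \sum_Q c_\omega^* c_\omega \big)^{\frac12} \Big\|_p +
\Big\| \big( \sum_Q r_\omega r_\omega^* \big)^{\frac12} \Big\|_p
\lesssim \Rad_p(z,Q).
\]
Moreover, $\Rad_p(z,Q)$ is at most $(\sum_Q \|z_\omega\|_p^p)^{1/p}$
and at most the $L_p$ norm of either square function of $z$. If $2
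\le p < \infty$, it is bounded by a constant times the larger of
these two square function norms.

\item[\textbf{F2.}] \emph{Operator inequalities.} If $a,b \in
L_r(\M)$ and $a^*a \le b^*b$, then $a = gb$ for a contraction $g \in
\M$. For $\sigma, \psi \in L_1(\M)_+$ we have the Powers--St{\o}rmer
inequality $\|\sigma^{1/2} - \psi^{1/2}\|_2^2 \le \|\sigma -
\psi\|_1$, see \cite{H}. For $0<\theta \le 1$ the function $s^\theta$
is operator monotone, and Hansen's inequality \cite{Han} gives $g
\sigma^\theta g^* \le (g \sigma g^*)^\theta$ for every contraction
$g$. The last two facts extend from bounded to measurable operators
by approximation.

\item[\textbf{F3.}] \emph{Rosenthal's theorem} \cite{Ro2,JP2}. If a
separable subspace $\mathrm{X}$ of $L_1(\M)$ has type $q>1$, then it
embeds isomorphically into $L_p(\M)$ for every $1<p<q$. Indeed,
$\mathrm{X}^*$ has cotype $q'$, so the quotient map $\M \to
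\mathrm{X}^*$ is $(q',1)$-summing. By the factorization theorem of
\cite{JP2}, it factors through $L_{p'}(\M)$ for each $p'>q'$.

\item[\textbf{F4.}] \emph{Subspaces of $L_1$.} For $1<q<2$, the space
$\ell_q$ embeds into $L_1[0,1]$ and $S_q$ embeds into a predual
\cite{BDK,J0}. An ultraproduct of preduals is a predual \cite{Ra},
and an ultraproduct of commutative $L_1$ spaces is a commutative
$L_1$ space.
\end{itemize}

\numberwithin{equation}{section}

\section{An inequality for cubic arrays}
\label{S1}

In this section $1 \le p<2$ and $\gamma = 1/p - 1/2$. Given a density
$\sigma$ and $z \in L_p(\M)$, let
\[
|z|_\sigma = \inf \Big\{ \big( \|u\|_2^2 + \|v\|_2^2 \big)^{\frac12}
\ \big| \ z = u \sigma^\gamma + \sigma^\gamma v \Big\},
\]
with $\inf \emptyset = \infty$. H\"older's inequality and
orthogonality in $L_2$ give
\begin{equation} \label{Eq-flat}
\Rad_p(z,Q) \le \sqrt2 \, \Big( \sum_{\omega \in Q}
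|z_\omega|_\sigma^2 \Big)^{\frac12}.
\end{equation}
The Khintchine inequality provides the following standard converse.

\begin{lemma} \label{Lem-density}
For every finite family $(z_\omega)_{\omega \in Q}$ there is a
density $\sigma$ such that
\[
\sum_{\omega \in Q} |z_\omega|_\sigma^2 \lesssim \Rad_p(z,Q)^2.
\]
\end{lemma}

\dem Take the decomposition in F1 and set $b = (\sum c_\omega^*
c_\omega + \sum r_\omega r_\omega^*)^{1/2}$. Then $\|b\|_p \lesssim
\Rad_p(z,Q)$ and $b = \|b\|_p \, \sigma^{1/p}$ for some density
$\sigma$. By F2, applied to a column and to a row, we have $c_\omega
= \alpha_\omega b$ and $r_\omega = b \beta_\omega$ with $\sum
\alpha_\omega^* \alpha_\omega \le 1$ and $\sum \beta_\omega
\beta_\omega^* \le 1$. It suffices to take $u_\omega = \|b\|_p \,
\alpha_\omega \sigma^{1/2}$ and $v_\omega = \|b\|_p \, \sigma^{1/2}
\beta_\omega$. \fin

In the commutative case we would now cut $\sigma$ along the set
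$\{\sigma > k \varphi\}$, where $\varphi$ is a reference density. The
contraction introduced by Datta and Renner \cite{DR} replaces this
truncation.

\begin{lemma} \label{Lem-smooth}
Given densities $\sigma, \varphi$ and $k>0$, there is a contraction
$g \in \M$ such that
\[
g \sigma g^* \le k \varphi \qquad \mbox{and} \qquad
\tr \big( (1-g) \varphi (1-g)^* \big) \le \frac1k.
\]
\end{lemma}

\dem Let $\psi = k \varphi + \sigma$. By F2 there is a contraction
$g$ with $g \psi^{1/2} = (k\varphi)^{1/2}$. Then $g \sigma g^* \le g
\psi g^* = k \varphi$. Moreover, the Powers--St{\o}rmer inequality
yields
\[
k \tr \big( (1-g) \varphi (1-g)^* \big) \le \big\| (1-g)
\psi^{\frac12} \big\|_2^2 = \big\| \psi^{\frac12} -
(k\varphi)^{\frac12} \big\|_2^2 \le \|\sigma\|_1 \le 1.
\]
This completes the proof. \fin

The next lemma is where the number three appears. An operator has
two sides, so two densities with almost disjoint supports can control
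it, one from the left and one from the right. There is no room for a
third one.

\begin{lemma} \label{Lem-three}
Let $\sigma_1, \sigma_2, \sigma_3, \varphi$ be densities and assume
that $|z|_{\sigma_a} \le \eta$ for $a=1,2,3$. Let $g_1,g_2$ be
contractions with $g_a \sigma_a g_a^* \le k \varphi$. Set $h_a =
1-g_a$ and
\[
\delta = \sum_{a<b} \tr ( h_a \sigma_b h_a^* ).
\]
Then $z = z'+z''$, where
\[
|z'|_\varphi \lesssim k^\gamma \eta \qquad \mbox{and} \qquad
\|z''\|_p \lesssim \delta^\gamma \eta.
\]
If $\M$ is commutative, the same holds with $\sigma_3$ and $g_2$
omitted.
\end{lemma}

\dem Since $0 < 2\gamma \le 1$, F2 gives $g_a \sigma_a^{2\gamma}
g_a^* \le (g_a \sigma_a g_a^*)^{2\gamma} \le (k \varphi)^{2\gamma}$.
Hence there are contractions $w_a \in \M$ with
\begin{equation} \label{Eq-g}
g_a \sigma_a^\gamma = k^\gamma \varphi^\gamma w_a \qquad (a=1,2).
\end{equation}
Hansen's inequality for the contraction $h_a/2$ gives $h_a
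\sigma_b^{2\gamma} h_a^* \le 4 (h_a \sigma_b h_a^*)^{2\gamma}$.
Taking norms in $L_{1/(2\gamma)}(\M)$, we find
\begin{equation} \label{Eq-h}
\| h_a \sigma_b^\gamma \|_{1/\gamma} \le 2 \delta^\gamma
\qquad (a<b).
\end{equation}
Write $z = u_a \sigma_a^\gamma + \sigma_a^\gamma v_a$ with
$\|u_a\|_2, \|v_a\|_2 \le 2\eta$. We start from the identity $z = g_1
z g_1^* + h_1 z + z h_1^* - h_1 z h_1^*$ and insert $1 = g_2+h_2$, or
its adjoint, in the two middle terms. This gives
\[
z = g_1 z g_1^* + h_1 z g_2^* + g_2 z h_1^* + h_1 z h_2^* +
h_2 z h_1^* - h_1 z h_1^*.
\]
We expand the first term using $\sigma_1$, the next two using
$\sigma_2$ and the last three using $\sigma_3$:
\begin{align*}
g_1 z g_1^* & = g_1 u_1 (g_1 \sigma_1^\gamma)^* +
(g_1 \sigma_1^\gamma) v_1 g_1^*, \\
h_1 z g_2^* & = h_1 u_2 (g_2 \sigma_2^\gamma)^* +
(h_1 \sigma_2^\gamma) v_2 g_2^*, \\
g_2 z h_1^* & = g_2 u_2 (h_1 \sigma_2^\gamma)^* +
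(g_2 \sigma_2^\gamma) v_2 h_1^*, \\
h_a z h_b^* & = h_a u_3 (h_b \sigma_3^\gamma)^* +
(h_a \sigma_3^\gamma) v_3 h_b^* \qquad (a,b \le 2).
\end{align*}
Every factor in parentheses occurs in \eqref{Eq-g} or in
\eqref{Eq-h}. Let $z'$ collect the summands of the first kind. Each
of them has the form $u \varphi^\gamma$ or $\varphi^\gamma u$ with
$\|u\|_2 \lesssim k^\gamma \eta$. Let $z''$ collect the others. By
H\"older's inequality, each of these has $L_p$ norm $\lesssim
\delta^\gamma \eta$. If $\M$ is commutative, we simply take $z' = g_1
\sigma_1^\gamma (u_1+v_1)$ and $z'' = h_1 \sigma_2^\gamma (u_2+v_2)$.
\fin

\demof{ThB} For each slice $Q$, Lemma \ref{Lem-density} gives a
density $\sigma_Q$ with $\sum_{\omega \in Q} |z_\omega|_{\sigma_Q}^2
\lesssim |Q|$. Let $\varphi$ be the average of these $mn$ densities.
Fix $k>0$, let $g_Q$ be the contraction given by Lemma
\ref{Lem-smooth} for $(\sigma_Q,\varphi,k)$, and put $h_Q = 1-g_Q$.
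If $Q_a(\omega)$ is the slice through $\omega$ on which the $a$-th
coordinate is fixed, we define
\[
\eta(\omega)^2 = \sum_{a=1}^m |z_\omega|_{\sigma_{Q_a(\omega)}}^2,
\qquad \delta(\omega) = \sum_{a<b} \tr \big( h_{Q_a(\omega)}
\sigma_{Q_b(\omega)} h_{Q_a(\omega)}^* \big).
\]
Let $\omega$ be uniformly distributed in $\Z_n^m$. Then $\E_\omega
\eta^2 \lesssim 1$. For $a \neq b$ the slices $Q_a(\omega)$ and
$Q_b(\omega)$ are independent, and $\E_\omega \sigma_{Q_b(\omega)}
\le m \varphi$. Therefore
\[
\E_\omega \delta \le m \sum_{a<b} \E_\omega \tr \big(
h_{Q_a(\omega)} \varphi \, h_{Q_a(\omega)}^* \big) \le \frac9k.
\]
Decompose $z_\omega = z_\omega' + z_\omega''$ according to Lemma
\ref{Lem-three}. We get $\E_\omega |z_\omega'|_\varphi^2 \lesssim
k^{2\gamma}$. Since $\gamma p + p/2 = 1$, H\"older's inequality also
gives
\[
\E_\omega \|z_\omega''\|_p^p \lesssim \E_\omega \big( \delta^{\gamma
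p} \eta^p \big) \le (\E_\omega \delta)^{\gamma p} \, (\E_\omega
\eta^2)^{\frac p2} \lesssim k^{-\gamma p}.
\]
The diagonals partition $\Z_n^m$ into sets of $n$ points. We apply
\eqref{Eq-flat} to $z'$ and the type $p$ estimate in F1 to $z''$.
Averaging over the diagonals and using Jensen's inequality, we obtain
\begin{align*}
\E_\Delta \Rad_p(z,\Delta) & \le \sqrt2 \, \big( n \, \E_\omega
|z_\omega'|_\varphi^2 \big)^{\frac12} + \big( n \, \E_\omega
\|z_\omega''\|_p^p \big)^{\frac1p} \\
& \lesssim n^{\frac12} k^\gamma + n^{\frac12 + \gamma} k^{-\gamma}.
\end{align*}
The choice $k = \sqrt n$ gives the assertion. \fin

\section{Embedding of two chains}
\label{S2}

From now on $1<q<2$ and $\gamma = 1/q - 1/2 = 1/2 - 1/q'$. We shall
realize one chain of partitions on the rows of a random matrix and a
second chain on its columns. A \emph{system} on a finite set $\Omega$
is a family $S = (S_\omega)_{\omega \in \Omega}$ of nonempty finite
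sets. It defines the norms
\[
N_{S,r}(x) = \Big( \sum_s \Big( \sum_{\omega: \, s \in S_\omega}
\frac{|x_\omega|^2}{|S_\omega|} \Big)^{\frac r2} \Big)^{\frac1r}.
\]

\begin{lemma} \label{Lem-glue}
Let $S,T$ be two systems on $\Omega$. Let $\mathrm{X}$ be the sum of
finitely many normed spaces $(\C^\Omega, \|\cdot\|_j)$, where each
$\|\cdot\|_j$ dominates $N_{S,q}$ or $N_{T,q}$. If
\[
\max \big\{ N_{S,q'}(y), N_{T,q'}(y) \big\} \le \lambda \,
\|y\|_{\mathrm{X}^*} \qquad (y \in \C^\Omega),
\]
then the identity of $\mathrm{X}$ factors through $S_q$ with constant
$\lesssim \lambda$. If $S=T$, we may replace $S_q$ by $\ell_q$.
\end{lemma}

\dem With independent signs $\varepsilon_{\omega s s'}$, we define
\[
Jx = \sum_{\omega \in \Omega} \frac{x_\omega}{\sqrt{|S_\omega|
|T_\omega|}} \sum_{s \in S_\omega, \, s' \in T_\omega}
\varepsilon_{\omega s s'} \, e_{ss'}.
\]
The row and column square functions of this Rademacher sum are
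diagonal matrices, with $S_r$ norms $N_{S,r}(x)$ and $N_{T,r}(x)$. By
F1, the map $J: \mathrm{X} \to L_q(S_q)$ is contractive and $J:
\mathrm{X}^* \to L_{q'}(S_{q'})$ has norm $\lesssim \lambda$. Since
$\E \tr ((Jy)^* Jx) = \langle y,x \rangle$, the adjoint of the second
map is a left inverse of the first. The probability space is finite,
so $L_q(S_q)$ is isometric to a $1$-complemented block diagonal
subspace of $S_q$. If $S=T$, we argue in the same way with $Jx =
\sum_\omega x_\omega |S_\omega|^{-1/2} \sum_{s \in S_\omega}
\varepsilon_{\omega s} e_s \in L_q(\ell_q)$. \fin

The systems we need come from independent selectors. Let $\Pa_1,
\ldots, \Pa_l$ be partitions of $\Omega$, with $l \le d+1$, and let
$k_1, \ldots, k_l$ be positive integers. For $I \subset
\{1,\ldots,l\}$, let $\Pa_I$ be the common refinement of the $\Pa_j$
with $j \in I$, and let $k_I = \prod_{j \in I} k_j$. In particular
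$\Pa_\emptyset = \{\Omega\}$ and $k_\emptyset = 1$. The second
estimate below is the iteration of Rosenthal's inequality familiar
from $U$-statistics \cite{GLZ}.

\begin{lemma} \label{Lem-select}
If $L$ is a positive multiple of $\prod_j k_j^{|\Pa_j|}$, there is a
system $S$ with
\[
N_{S,q}(x) \le \min_I \Big( \frac{L}{k_I} \Big)^{\gamma}
\|x\|_{\Pa_I,q} \quad \mbox{and} \quad
N_{S,q'}(y) \lesssim \max_I \Big( \frac{L}{k_I} \Big)^{-\gamma}
\|y\|_{\Pa_I,q'}.
\]
\end{lemma}

\dem The uniform probability space with $L$ points carries
independent variables $\zeta_{j,Q}$, indexed by $j \le l$ and $Q \in
\Pa_j$, which equal $k_j$ with probability $1/k_j$ and vanish
otherwise. Write $\zeta_j(\omega) = \zeta_{j,Q}$ for $\omega \in Q$,
and let $S_\omega$ be the support of $\prod_j \zeta_j(\omega)$. Then
$|S_\omega| = L/(k_1 \cdots k_l)$ and
\begin{equation} \label{Eq-N}
N_{S,r}(x)^r = L^{1-\frac r2} \, \E \Big( \sum_\omega |x_\omega|^2
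\prod_j \zeta_j(\omega) \Big)^{\frac r2}.
\end{equation}
For $r=q$, we split the sum over the cells of $\Pa_I$ and use the
subadditivity of $s^{q/2}$. On each cell, $\prod_{j \in I}
\zeta_j(\omega)$ is a common factor, whose moment of order $q/2$ is
$k_I^{q/2-1}$. The remaining variables are independent of it and have
mean one. Jensen's inequality now gives the first estimate.

For $r=q'$, put $\rho = q'/2>1$. Rosenthal's inequality for positive
variables \cite{Ro1} says that, for $b_Q \ge 0$,
\[
\E \Big( \sum_Q b_Q \zeta_{j,Q} \Big)^\rho \lesssim
\Big( \sum_Q b_Q \Big)^\rho + k_j^{\rho-1} \sum_Q b_Q^\rho.
\]
We apply it successively for $j=1,\ldots,l$, conditioning on the
later variables. After $i$ steps, the expectation in \eqref{Eq-N} for
the vector $y$ is bounded by a constant times
\[
\sum_{I \subset \{1,\ldots,i\}} k_I^{\rho-1} \sum_{Q \in \Pa_I}
\E \Big( \sum_{\omega \in Q} |y_\omega|^2 \prod_{j>i}
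\zeta_j(\omega) \Big)^\rho.
\]
The case $i=l$ gives the second estimate. \fin

\begin{theorem} \label{Th-chains}
If $\F$ has width at most $2$, the identity of $\K_q^n(\F,t)$ factors
through $S_q$ with a constant depending only on $q$ and $d$. If $\F$
has width $1$, we may replace $S_q$ by $\ell_q$.
\end{theorem}

\dem By Dilworth's theorem, $\F$ is a union of two chains. We take
them equal if the width is $1$. Consider one of them, with partitions
$\Pa_1, \ldots, \Pa_l$ listed from coarsest to finest and weights
$t_1, \ldots, t_l$. Since $q<2$, the norms $\|\cdot\|_{\Pa_j,q}$
increase with $j$. A term whose weight exceeds an earlier weight can
thus be discarded without changing the sum. So we may assume that
$t_1 \ge \cdots \ge t_l$. Changing the norm by a factor at most
$2^\gamma$, we may also assume that every $t_j^{1/\gamma}$ is an
integral power of $2$.

Let $k_1 \ge |\Omega|$ be a power of $2$, let $k_j =
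(t_{j-1}/t_j)^{1/\gamma}$ for $j \ge 2$, and let $L = k_1
t_1^{1/\gamma}$. After multiplying the weights of both chains by the
same large power of $2^\gamma$, the number $L$ is admissible in Lemma
\ref{Lem-select} for each chain. Let $S$ be the resulting system.
Taking $I = \{1,\ldots,j\}$, we get $N_{S,q} \le t_j
\|\cdot\|_{\Pa_j,q}$. If $I$ is nonempty and $j = \max I$, then
$\Pa_I = \Pa_j$ and $(L/k_I)^{-\gamma} \le t_j^{-1}$. For the empty
set, H\"older's inequality gives
\[
L^{-\gamma} \|y\|_2 \le t_1^{-1} |\Omega|^{-\gamma} \|y\|_2
\le t_1^{-1} \|y\|_{\Pa_1,q'}.
\]
Hence $N_{S,q'}(y) \lesssim \max_j t_j^{-1} \|y\|_{\Pa_j,q'}$, which
is at most the norm of $y$ in $\K_q^n(\F,t)^*$. We construct $T$ from
the second chain in the same way, and apply Lemma \ref{Lem-glue}.
\fin

The same construction handles three directions, at a price.

\begin{lemma} \label{Lem-upper}
The identity of $\K_{q,3}^n$ factors through $S_q$ with constant
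$\lesssim n^{\gamma/2}$.
\end{lemma}

\dem Apply Lemma \ref{Lem-select} to the partitions into slices in
the first two directions, with $k_1=k_2=k=\lceil \sqrt n \, \rceil$
and $L = k^{2n}$. Put $w = (L/k)^\gamma$. Then $N_{S,q} \le w
\|\cdot\|_{\{a\},q}$ for $a=1,2$, and
\[
w N_{S,q'}(y) \lesssim \max \Big\{ k^{-\gamma} \|y\|_2, \,
\|y\|_{\{1\},q'}, \, \|y\|_{\{2\},q'}, \,
k^\gamma \|y\|_{\{1,2\},q'} \Big\}.
\]
We have $\|y\|_2 \le n^\gamma \|y\|_{\{1\},q'}$ and
$\|y\|_{\{1,2\},q'} \le \|y\|_{\{1\},q'}$. So the right hand side is
$\lesssim n^{\gamma/2} \max_a \|y\|_{\{a\},q'}$. Next let $T_\omega =
\{\omega_3\} \times \{1,\ldots,L/k\}$. Then $N_{T,q} = w
\|\cdot\|_{\{3\},q}$ and $w N_{T,q'} = \|\cdot\|_{\{3\},q'}$. We
conclude by Lemma \ref{Lem-glue}, applied to $\K_{q,3}^n$ with its
norm multiplied by $w$. \fin

\section{Subquotients which are not subspaces}
\label{S3}

\subsection{Proof of Theorems A and C}

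Let $(e_\omega)$ be the unit vector basis of $\K_{q,m}^n$. It is
$1$-unconditional. A diagonal meets each slice exactly once, so all
$m$ norms agree with the $\ell_q$ norm on vectors supported by a
diagonal. Thus, for every choice of signs, slice $Q$ and diagonal
$\Delta$,
\[
\Big\| \sum_{\omega \in Q} \pm e_\omega \Big\| \le |Q|^{\frac12}
\qquad \mbox{and} \qquad
\Big\| \sum_{\omega \in \Delta} \pm e_\omega \Big\| = n^{\frac1q}.
\]
Assume that $m=3$, or that $m=2$ and $\M$ is commutative. Let $1 \le
p<2$ and let $u: \K_{q,m}^n \to L_p(\M)$ be an embedding. Theorem
\ref{ThB} for $z_\omega = u(e_\omega)/\|u\|$ gives
\begin{equation} \label{Eq-dist}
\|u\| \, \|u^{-1}\| \ge c_p^{-1} \,
n^{\frac1q - \frac1{2p} - \frac14}.
\end{equation}

\begin{lemma} \label{Lem-L1}
The spaces $\K_{q,3}^n$ do not embed uniformly into von Neumann
algebra preduals. The spaces $\K_{q,2}^n$ do not embed uniformly into
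commutative $L_1$ spaces.
\end{lemma}

\dem Let $\K_{q,m}$ be the corresponding sum over $\mathbb{N}^m$. It
is the closure of the increasing union of the spaces $\K_{q,m}^n$.
Being a quotient of a finite direct sum of copies of
$\ell_q(\ell_2)$, it has type $q$. Suppose that the assertion fails.
By F4, an ultraproduct of the embeddings gives an embedding of
$\K_{q,m}$ into some $L_1(\M)$, with $\M$ commutative if $m=2$. By
F3, the space $\K_{q,m}$ then embeds into $L_p(\M)$ for every
$1<p<q$. For $p$ close to $q$ the exponent in \eqref{Eq-dist} is
positive, which is a contradiction. \fin

It remains to find these models inside an arbitrary antichain.

\begin{lemma} \label{Lem-anti}
Let $m \ge 2$ and assume that $\F$ contains $m$ pairwise incomparable
sets. For each $n$ there are weights $t$ such that $\K_{q,m}^n$
embeds isometrically into $\K_q^{n^m}(\F,t)$.
\end{lemma}

\dem Let $A_1, \ldots, A_m$ be these sets. We identify
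$\{1,\ldots,n^m\}$ with $G = \Z_n^m$, and write $\omega_i(a)$ for the
$a$-th coordinate of $\omega_i \in G$. Consider the homomorphism
\[
\pi: G^d \to \Z_n^m, \qquad
\pi(\omega)_a = \sum_{i \in A_a} \omega_i(a).
\]
The cells associated to $A_a$ are the cosets of the subgroup $H_a$ of
those $\omega$ with $\omega_i = 0$ for all $i \in A_a$. For each $b
\neq a$ there is some $i \in A_b \setminus A_a$, and the variable
$\omega_i(b)$ affects only $\pi(\omega)_b$. It follows that
$\pi(H_a)$ is the full subgroup on which the $a$-th coordinate
vanishes. In particular $\pi$ is onto. It maps each coset of $H_a$
onto a slice in direction $a$, with fibers of constant size, and each
such slice comes from the same number of cosets. Hence there are
constants $\kappa_a>0$ with
\[
\|x \circ \pi\|_{A_a,q} = \kappa_a \|x\|_{\{a\},q}
\qquad \mbox{for all } x.
\]
Let $t_{A_a} = 1/\kappa_a$. Choose the remaining weights so large
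that their terms do not affect the infimum, which is possible in
finite dimension. Averaging over translations by $\ker \pi$ is
contractive for every $\|\cdot\|_{A_a,q}$. So, in computing the norm
of $x \circ \pi$, we may restrict to decompositions into functions of
$\pi$. This means that $x \mapsto x \circ \pi$ is an isometry. \fin

\demof{ThA} In both versions, i) implies ii) by Theorem
\ref{Th-chains}, and ii) implies iii) by F4. Finally, iii) implies i)
by Lemmas \ref{Lem-L1} and \ref{Lem-anti}. \fin

\demof{ThC} Assertion i) follows from Lemma \ref{Lem-upper} and from
\eqref{Eq-dist} with $p=q$. Since these bounds match, the exponent in
Theorem \ref{ThB} cannot be lowered for $1<p<2$. The space
$\mathrm{X}$ in ii) is isomorphic to a quotient of an $\ell_q$ sum of
finite-dimensional Hilbert spaces, and this sum is isomorphic to
$\ell_q$ by Pe{\l}czy\'nski's theorem \cite{Pe}. The unit vectors
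form an unconditional basis of $\mathrm{X}$, and Lemma \ref{Lem-L1}
completes the proof of ii). By duality, $\mathrm{X}^*$ embeds into
$\ell_{q'}$. If $\mathrm{X}^*$ were isomorphic to a quotient of a
$\mathrm{C}^*$-algebra $\mathcal{A}$, then $\mathrm{X}$ would embed
into $\mathcal{A}^*$, the predual of $\mathcal{A}^{**}$. This proves
iii). \fin

\subsection{Proof of Theorem D}

We shall hide the cubic arrays in the matrix levels of a Hilbertian
space. Each point of an array will be represented by Gaussian
matrices of its own shape.

Give each of the three summands of $\K_{q,3}^n$ the operator space
structure of $\ell_q^n(C_q^{n^2})$. Let $\mathrm{K}_n$ be the
quotient of their $\ell_q$ direct sum under addition, and let
$\mathrm{K}$ be the $\ell_q$ direct sum of the spaces $\mathrm{K}_n$.
Since $S_q(\cdot)$ preserves complete quotients \cite{P2}, we have
\begin{equation} \label{Eq-SqK}
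\Big\| \sum_{\omega \in \Z_n^3} b_\omega \ten e_\omega
\Big\|_{S_q(\mathrm{K})}^q = \inf_{b = b^1+b^2+b^3} \ \sum_{a=1}^3
\sum_Q \Big\| \Big( \sum_{\omega \in Q} (b_\omega^a)^* b_\omega^a
\Big)^{\frac12} \Big\|_q^q,
\end{equation}
where $Q$ runs over the slices in direction $a$. The space
$\mathrm{Y} = L_q([0,1]; S_q(\mathrm{K}))$ is a subquotient of
$L_q([0,1];S_q)$, and so is each of its closed subspaces.

Let $\Lambda$ be the disjoint union of the sets $\Z_n^3$. Choose
distinct powers of two $(t_\omega)_{\omega \in \Lambda}$, all at
least $1$, so lacunary that
\begin{equation} \label{Eq-lac}
\sum_{\omega} t_\omega^{-\frac\gamma2} + \sum_{\omega \neq \omega'}
\min \Big\{ \frac{t_\omega}{t_{\omega'}},
\frac{t_{\omega'}}{t_\omega} \Big\}^{\frac\gamma2} < \infty.
\end{equation}
Let $T_n = \max \{ t_\omega : \omega \in \Z_n^3 \}$ and $\beta = 1/2
+ \gamma/2$. For $\omega \in \Z_n^3$ and $k \ge 1$, let $g_{\omega
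k}$ be a $(T_n/t_\omega) \times T_n$ matrix. The entries of all these
matrices are independent standard complex Gaussians on $[0,1]$. If
$(\delta_k)$ is the unit vector basis of $\ell_2$, we set
\[
u_\omega(\delta_k) = t_\omega^\beta \, T_n^{-\frac1q - \frac12}
g_{\omega k} \qquad \mbox{and} \qquad
u(\xi) = \sum_{\omega \in \Lambda} u_\omega(\xi) \ten e_\omega.
\]
Recall that an $r \times s$ standard Gaussian matrix has $L_q(S_q)$
norm
\begin{equation} \label{Eq-gauss}
\sim \, \min\{r,s\}^{\frac1q} \max\{r,s\}^{\frac12}.
\end{equation}
The upper bound follows from its second moment, and the lower bound
from H\"older's inequality and its fourth moment. In particular
$\|u_\omega(\xi)\| \sim t_\omega^{-\gamma/2} \|\xi\|_2$, so the
series for $u(\xi)$ converges absolutely in $\mathrm{Y}$.

Composing $u$ with a unitary of $\ell_2$ does not change the joint
law of the family $(u(\xi))_\xi$. Therefore $u$ is a nonzero multiple
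of an isometry, and all unitaries act as complete isometries on
$\mathrm{F} = u(\ell_2) \subset \mathrm{Y}$. By the Russo--Dye
theorem, $\mathrm{F}$ is a homogeneous Hilbertian operator space. We
show that it has no cb-embedding into $L_q(\M)$.

Consider the columns
\[
a_\omega = t_\omega^{-\beta} \sum_{k \le t_\omega} e_{k1} \ten
\delta_k \qquad \mbox{and} \qquad
y_\omega = (id \ten u)(a_\omega) \in S_q(\mathrm{F}).
\]
If $\omega' \in \Z_{n'}^3$ and $\rho = t_\omega/t_{\omega'}$, then
$(id \ten u_{\omega'})(a_\omega)$ is a $\rho T_{n'} \times T_{n'}$
Gaussian matrix multiplied by $\rho^{-\beta} T_{n'}^{-1/q-1/2}$. By
\eqref{Eq-gauss}, its norm is $\sim \min\{\rho,1/\rho\}^{\gamma/2}$.
Put $\Gamma_\omega = (id \ten u_\omega)(a_\omega)$. It follows from
\eqref{Eq-lac} that
\begin{equation} \label{Eq-approx}
\Big\| \sum_{\omega \in W} \pm \big( y_\omega - \Gamma_\omega \ten
e_\omega \big) \Big\|_{S_q(\mathrm{Y})} \le \kappa
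\end{equation}
for all finite $W \subset \Lambda$ and all signs, with a fixed
constant $\kappa$.

For $\omega \in \Z_n^3$ we have $\|\Gamma_\omega\| \sim 1$ and $\E \,
\Gamma_\omega^* \Gamma_\omega = T_n^{-2/q} P_n$, where $P_n$ is a
projection of rank $T_n$ which does not depend on $\omega$. By
\eqref{Eq-SqK} and the concavity of $b \mapsto \tr b^{q/2}$, every
slice $Q$ satisfies
\[
\Big\| \sum_{\omega \in Q} \pm \Gamma_\omega \ten e_\omega \Big\|
\le \Big\| \Big( \sum_{\omega \in Q} \E \, \Gamma_\omega^*
\Gamma_\omega \Big)^{\frac12} \Big\|_q = n.
\]
On the other hand, the points of a diagonal $\Delta$ lie in distinct
slices of each direction. Keeping only these points in
\eqref{Eq-SqK}, we find
\[
\Big\| \sum_{\omega \in \Delta} \pm \Gamma_\omega \ten e_\omega
\Big\| \ge \frac13 \Big( \sum_{\omega \in \Delta}
\|\Gamma_\omega\|^q \Big)^{\frac1q} \gtrsim n^{\frac1q}.
\]
By \eqref{Eq-approx}, for large $n$ the signed sums of the $y_\omega$
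have norm $\lesssim n$ on slices and $\gtrsim n^{1/q}$ on diagonals.
A cb-embedding of $\mathrm{F}$ into $L_q(\M)$ would induce an
isomorphic embedding of $S_q(\mathrm{F})$ into
$L_q(\mathcal{B}(\ell_2) \bar\ten \M)$. Applying Theorem \ref{ThB} to
the image of $(y_\omega)_{\omega \in \Z_n^3}$, we would obtain
$n^{1/q} = O(n^{1/(2q)+1/4})$. This is impossible since $q<2$, and
the proof is complete. \fin

\end{document}
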